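\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Semisimple universal states]{Semisimple universal states,\\ and the defects of MV-algebras}
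\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every MV-algebra $M$ has a universal state $M\to\Upsilon M$, through which all other states of $M$ factor by a unique homomorphism. It can be recovered from the real-valued states exactly when $\Upsilon M$ is semisimple, and Kroupa and Marra proved that this happens when $M$ is locally finite. In this paper we treat arbitrary MV-algebras. To each maximal ideal of a semisimple MV-algebra we attach a set of elements of $\R\otimes_\Q\R$, its \emph{defects}. Our main result is that $\Upsilon M$ is semisimple if, and only if, $M$ is semisimple and no non-empty finite family of defects at distinct maximal ideals adds up to zero. Locally finite, finitely presented, and free MV-algebras have no defects at all. In the rest of the paper we compute defects, and so decide the question for several classes: by a linear Cauchy--Davenport inequality for finite products of simple algebras, by a structure theorem for $\sigma$-complete algebras, and by a determinantal condition for one-generated algebras. We also treat convex polytopes with algebraic, or with generic, vertices. The answers are arithmetic in nature. For instance, for irrational $\theta$, the $k$th power of the algebra of McNaughton functions on $[0,\theta]$ has a universal state with semisimple codomain if, and only if, $k$ is less than the degree of $\theta$ over $\Q$.
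\end{abstract}

\maketitle

\section{Introduction}
This paper is about the extent to which the real-valued states of an MV-algebra account for all of its states. A state between unital Abelian $\ell$-groups is a positive, unit-preserving group homomorphism; a state between MV-algebras is the restriction of such a map to the unit intervals. One thinks of it as taking expectations, with values that need not be real numbers. Kroupa and Marra \cite{KM} showed that each MV-algebra $M$ has a \emph{universal state} $\upsilon\colon M\to\Upsilon M$: every state $M\to N$ equals $h\upsilon$ for a unique homomorphism $h\colon\Upsilon M\to N$. They identified $\upsilon$ with an extension of Choquet's affine representation precisely when $\Upsilon M$ is semisimple \cite[Proposition 5.1]{KM}, and they proved that $\Upsilon M$ is semisimple whenever $M$ is locally finite \cite[Theorem 6.1]{KM}. We shall replace this sufficient condition by a necessary and sufficient one, which can be evaluated one maximal ideal at a time.

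Two other lines of work bear on the question. The first is classical. In group-theoretic terms, $\Upsilon$ forms the free Abelian $\ell$-group over an ordered group, as studied by Weinberg \cite{Weinberg}. Bernau \cite{Bernau} showed that this need not be Archimedean even over an Archimedean $\ell$-group, and that it is Archimedean exactly when the ordered group is ``uniformly Archimedean''; see also \cite[Remark 5.1]{KM}. His criterion is a global condition, formulated for all partially ordered groups. The second line comes from logic. Flaminio \cite{Flaminio} proved that the probabilistic logic FP(\L,\L) is complete for real-valued states, Flaminio and Ugolini \cite{FU} extended this to deductions from a premise, and Lapenta, Napolitano, and Spada \cite{LNS} connected the logic with the two-sorted states of \cite{KM}. We regard the semisimplicity of $\Upsilon M$ for free and for finitely presented $M$ as implicit in these papers. All these positive cases rest on rational polyhedra. What we add is an account of what happens when the geometry of $M$ is not rational.

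Section \ref{s:rational} reduces the problem to one about rational solutions of linear inequalities. In Section \ref{s:defects} we introduce the \emph{defects} of $M$ at a maximal ideal. They are elements of $\R\otimes_\Q\R$, and depend only on germs. Theorem \ref{t:main}, our main result, says that the only obstruction to the semisimplicity of $\Upsilon M$, for $M$ semisimple, is a finite family of defects at distinct maximal ideals with sum zero. Section \ref{s:none} shows that the algebras mentioned above have no defects, which recovers the theorem of Kroupa and Marra.

The second part of the paper turns Theorem \ref{t:main} into explicit classifications. Theorem \ref{t:hyper} determines the algebras $M$ such that $\Upsilon N$ is semisimple for every quotient $N$ of $M$, and settles the case of finite products of simple algebras. Theorem \ref{t:sigma} settles the case of $\sigma$-complete algebras, and Theorem \ref{t:one} that of one-generated algebras and their finite products. Theorem \ref{t:polytope} deals with convex polytopes in any dimension. It shows that a polytope with algebraically independent vertices behaves like a rational one, whereas one with irrational algebraic vertices, of dimension at least two, never does.

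Our references for MV-algebras are \cite{CDM,Mundici11}, and for $\ell$-groups \cite{BKW}. Tensor products are taken over $\Q$, and vectors are columns. We leave aside the one-element MV-algebra, except as a possible direct factor.

\section{Universal states, and rational solutions of inequalities}\label{s:rational}
Let $M$ be an MV-algebra, and let $G\coloneqq\Xi M$ be the unital Abelian $\ell$-group with unit interval $M$ \cite{Mundici86}. By \cite[Theorem 2.2]{KM} this correspondence extends to states. Hence the universal state of $M$ is the restriction of the universal state $\upsilon\colon G\to\Upsilon G$, where $\Upsilon G=\Xi\Upsilon M$. Recall that a unital Abelian $\ell$-group is Archimedean if, and only if, its unit interval is semisimple, and if, and only if, its unital $\ell$-homomorphisms to $\R$ separate its elements.

The identity of $G$ is a state, so $\upsilon$ has an order-preserving left inverse and is an order embedding. Therefore
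\begin{equation}\label{eq:necessary}
\text{if $\Upsilon M$ is semisimple, then so is $M$.}
\end{equation}
By universality $\upsilon G$ generates $\Upsilon G$, so each element of $\Upsilon G$ is a finite meet of finite joins of elements of $\upsilon G$. We write $W\coloneqq\Q\otimes G$ for the divisible hull of $G$.

\begin{lemma}\label{l:join}
For $a_1,\dots,a_n\in G$, we have $\bigvee_i\upsilon a_i\geq0$ if, and only if, $\sum_i m_ia_i\geq 0$ for some integers $m_i\geq0$ that are not all zero.
\end{lemma}
\begin{proof}
Given such integers, $(\sum_i m_i)\bigvee_i\upsilon a_i\geq\upsilon(\sum_i m_ia_i)\geq0$, whence $\bigvee_i\upsilon a_i\geq0$. Suppose there are none; in particular each $a_i\neq 0$. Let $C\subseteq W$ be the rational convex cone generated by $W^+$ and $-a_1,\dots,-a_n$. If $c=g-\sum_i q_ia_i$ and $-c=g'-\sum_i q_i'a_i$ both lie in $C$, with $g,g'\in W^+$ and $q_i,q_i'\geq0$, then $\sum_i(q_i+q_i')a_i\geq0$. So all $q_i,q'_i$ vanish, and $c=0$. Thus $C\cap-C=\{0\}$, and by Zorn's Lemma $C$ is contained in the positive cone of a total order on $W$. Let $H$ be $G$ with this total order; $1$ is still a unit. The identity map $G\to H$ is a state, and $\bigvee_i a_i<0$ in $H$. By universality, $\bigvee_i\upsilon a_i\geq0$ fails.
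\end{proof}

Now let $M$ be semisimple, and let $X\coloneqq\Max M$ be its compact Hausdorff space of maximal ideals. We regard $M\subseteq G\subseteq W$ as point-separating algebras of continuous real functions on $X$. We shall often use the following consequence of the Stone--Weierstrass Theorem.
\begin{itemize}
\item[(U)] Given two disjoint closed subsets of $X$, some element of $M$ equals $0$ on the first and $1$ on the second.
\end{itemize}
(Take an element of $W$ that is negative on the first set and exceeds $1$ on the second, clear denominators, and truncate.)

A tuple $a\in W^n$ is a continuous map $X\to\R^n$, and for $\lambda\in\R^n$ we write $\lambda\cdot a$ for the function $\sum_i\lambda_ia_i$. Consider the closure in $X\times\R^n$ of
\[
\bigl\{\bigl(x,\,a(x)/\|a(x)\|\bigr)\mid x\in X,\ a(x)\neq0\bigr\}.
\]
We write $S_x(a)$ for its fibre over $x$, and $S(a)\coloneqq\bigcup_xS_x(a)$ for its projection to $\R^n$. These are the sets of \emph{directions} of $a$. The set $S(a)$ is compact, and $\lambda\cdot a\geq0$ on $X$ if, and only if, $\lambda\cdot s\geq0$ for all $s\in S(a)$. The set $S_x(a)$ depends only on the germ of $a$ at $x$. It is $\{a(x)/\|a(x)\|\}$ if $a(x)\neq0$, and it is empty if $a$ vanishes near $x$.

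Call $\lambda\in\R^n$ \emph{generic} if its coordinates are linearly independent over $\Q$. Every non-zero $\lambda$ can be written as
\begin{equation}\label{eq:normal}
\lambda=R\mu,\quad\text{with $R$ a rational matrix and $\mu$ generic;}
\end{equation}
for $\mu$ one may take a basis of any finite-dimensional $\Q$-subspace of $\R$ containing the $\lambda_i$. Then $\lambda\cdot a=\mu\cdot R^\T a$, and $\lambda_i=0$ exactly when the $i$th row of $R$ is zero. If $\lambda$ is itself generic, then $R^\T$ is injective.

\begin{proposition}\label{p:criterion}
For a semisimple MV-algebra $M$, the following are equivalent.
\begin{enumerate}
\item $\Upsilon M$ is semisimple.
\item For all $n$ and $a\in W^n$, if $\lambda\cdot a\geq0$ for some non-zero $\lambda\in\R^n_{\geq0}$, then $q\cdot a\geq0$ for some non-zero $q\in\Q^n_{\geq0}$.
\item For all $n$ and $a\in W^n$, if $\lambda\cdot a\geq0$ for some generic $\lambda\in\R^n$, then $0\notin\conv S(a)$.
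\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Leftrightarrow(2)$. In (2) we may assume $a\in G^n$. The group $\Upsilon G$ is Archimedean precisely when each element that is non-negative under all unital $\ell$-homomorphisms to $\R$ is non-negative. It suffices to test the elements $\bigvee_i\upsilon a_i$, and these homomorphisms correspond to the real-valued states of $G$. By Lemma \ref{l:join}, it remains to see that the hypothesis in (2) holds if, and only if, $\max_i s(a_i)\geq0$ for every real-valued state $s$.

Assume the latter. Convex combinations of point evaluations are states, so $\conv a(X)$ misses the open negative orthant, and a separating hyperplane provides $\lambda$. Conversely, let $\lambda$ be given, and let $\epsilon>0$ be rational. All rational $q$ close to $\lambda$ satisfy $q\cdot a\geq-\epsilon$, and hence $\sum_i q_is(a_i)\geq-\epsilon$. In the limit $\sum_i\lambda_is(a_i)\geq0$, so $\max_is(a_i)\geq0$.

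$(2)\Rightarrow(3)$. Suppose that $\lambda$ is generic, $\lambda\cdot a\geq0$, and $0=\sum_j\alpha_js_j$ is a non-empty sum with $\alpha_j>0$ and $s_j\in S(a)$. Every $q\in\Q^n$ with $q\cdot a\geq0$ is then orthogonal to $s_1$. So these $q$ span a proper subspace of $\Q^n$, and are all orthogonal to some non-zero $r\in\Q^n$. As $\lambda$ is generic, we may assume $r\cdot\lambda>0$. Choose $q^1,\dots,q^l\in\Q^n$ with $r\cdot q^j>0$ and $\lambda\in\conv\{q^1,\dots,q^l\}$. Applying (2) to the tuple $(q^j\cdot a)_j$ gives $q\in\Q^n$ with $q\cdot a\geq0$ and $r\cdot q>0$, a contradiction.

$(3)\Rightarrow(2)$. Write $\lambda=R\mu$ as in \eqref{eq:normal}, and set $b\coloneqq R^\T a$. By (3), some vector $\nu$ is strictly positive on the compact set $S(b)$. For every $\eta>0$ the same is true of $\mu+\eta\nu$, and of all vectors close to it. Hence there are rational $q$ arbitrarily close to $\mu$ with $Rq\cdot a=q\cdot b\geq0$. The vector $Rq$ is close to $\lambda$ and vanishes in each coordinate in which $\lambda$ does. So it is a non-zero element of $\Q^n_{\geq0}$.
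\end{proof}

\begin{remark}
Lemma \ref{l:join} belongs to the classical theory of free $\ell$-groups \cite{Weinberg,Bernau}, and the equivalence of (1) and (2) should be seen as a variant of Bernau's criterion \cite[Theorem 4.3]{Bernau}. We claim no novelty for either. Limits of directions have been used before in the theory of MV-algebras, in the study of strong semisimplicity by Busaniche and Mundici \cite{BM}.
\end{remark}

\section{Defects, and the passage from local to global}\label{s:defects}
We work in the commutative ring $\R\otimes\R$, with its multiplication map $\mul\colon\R\otimes\R\to\R$. For $\lambda,c\in\R^n$ and $\theta\in\R$, set
\[
\langle\lambda,c\rangle\coloneqq\sum_i\lambda_i\otimes c_i,\qquad \delta(\theta)\coloneqq1\otimes\theta-\theta\otimes1.
\]
For a rational matrix $R$ we have $\langle R\mu,c\rangle=\langle\mu,R^\T c\rangle$. If $\lambda$ is generic, then $\langle\lambda,c\rangle=0$ only for $c=0$. Further, $\delta(\theta)=0$ only for rational $\theta$.

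\begin{definition}[Defects]\label{d:defect}
Let $M$ be semisimple, and let $x\in X$. A \emph{defect of $M$ at $x$} is a tensor $\langle\lambda,c\rangle$, where for some $n$ and some $a\in W^n$
\begin{enumerate}
\item $\lambda\in\R^n$ is generic, and $\lambda\cdot a\geq0$ on a neighbourhood of $x$; and
\item $c$ is a non-empty linear combination, with strictly positive coefficients, of directions $s\in S_x(a)$ such that $\lambda\cdot s=0$.
\end{enumerate}
A \emph{cancelling family} consists of defects $\tau_1,\dots,\tau_k$ at pairwise distinct points $x_1,\dots,x_k$, with $k\geq1$ and $\tau_1+\dots+\tau_k=0$.
\end{definition}

All defects lie in $\ker\mul$. The zero tensor is not excluded; when it is a defect, it forms a cancelling family by itself. Since defects depend only on germs, those of a product $M\times N$ are those of $M$ together with those of $N$, on the disjoint union of the two spectra.

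\begin{theorem}\label{t:main}
For any MV-algebra $M$, the codomain $\Upsilon M$ of the universal state is semisimple if, and only if, $M$ is semisimple and has no cancelling family.
\end{theorem}

The lattice operations of $M$ enter the proof through the next lemma.

\begin{lemma}\label{l:patch}
Let $M$ be semisimple, let $x_1,\dots,x_k\in X$ be distinct, and let $0\neq\mu\in\R^r$. Suppose that $b^j\in W^r$ satisfies $\mu\cdot b^j\geq0$ near $x_j$, for each $j$. Then there is $b\in W^r$ that agrees with $b^j$ near $x_j$, for each $j$, and satisfies $\mu\cdot b\geq0$ on all of $X$.
\end{lemma}
\begin{proof}
Choose pairwise disjoint open sets $U_j$ on which $\mu\cdot b^j\geq0$, and open sets $U_j'$ with $x_j\in U'_j\subseteq\overline{U_j'}\subseteq U_j$. By (U) there is $g_j\in G^+$ that vanishes off $U_j$ and dominates every $|b^j_i|$ on $U_j'$. Define $b'\in W^r$ by
\[
b'_i\coloneqq\sum_j\bigl((b^j_i\wedge g_j)\vee(-g_j)\bigr).
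\]
Then $b'=b^j$ on $U_j'$. By (U) again, there is $h\in M$ that vanishes near each $x_j$ and equals $1$ off $\bigcup_jU_j'$. Pick $q\in\Q^r$ with $\mu\cdot q\geq\max_X|\mu\cdot b'|$, and set $b\coloneqq b'+hq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:necessary} we may assume that $M$ is semisimple. We show that (3) in Proposition \ref{p:criterion} fails exactly when there is a cancelling family.

Suppose that $\lambda$ is generic, $\lambda\cdot a\geq0$, and $0=\sum_i\alpha_is_i$ is a non-empty sum with $\alpha_i>0$ and $s_i\in S(a)$. Since each $\lambda\cdot s_i\geq0$, each $\lambda\cdot s_i=0$. Assign to each $s_i$ a point $x$ with $s_i\in S_x(a)$. Let $x_1,\dots,x_k$ be the distinct points used, and let $c^j$ be the sum of the terms $\alpha_is_i$ assigned to $x_j$. The tensors $\langle\lambda,c^j\rangle$ form a cancelling family.

Conversely, let $\tau_j=\langle\lambda^j,c^j\rangle$ be a cancelling family at $x_1,\dots,x_k$, arising from tuples $a^j$. Let $\mu\in\R^r$ be a $\Q$-basis of the span of all coordinates of all the $\lambda^j$. Write $\lambda^j=R_j\mu$, and set $b^j\coloneqq R_j^\T a^j$. Then $\mu\cdot b^j\geq0$ near $x_j$. Because $R_j^\T$ is injective, it takes each element of $S_{x_j}(a^j)$ to a positive multiple of an element of $S_{x_j}(b^j)$. Moreover
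\[
0=\sum_j\tau_j=\Bigl\langle\mu,\sum_jR_j^\T c^j\Bigr\rangle,
\]
so $\sum_jR_j^\T c^j=0$. Take $b$ as in Lemma \ref{l:patch}. As $S_{x_j}(b^j)=S_{x_j}(b)\subseteq S(b)$, the last equation shows that $0\in\conv S(b)$. But $\mu$ is generic and $\mu\cdot b\geq0$, so (3) fails.
\end{proof}

All defects that we shall construct come from the following observation, in which $\lambda$ need not be generic.

\begin{lemma}\label{l:point}
Let $\lambda\in\R^n$ and $a\in W^n$. Suppose that $\lambda\cdot a$ is non-negative near $x$ and vanishes at $x$, and that $\tau\coloneqq\langle\lambda,a(x)\rangle\neq0$. Then $(y\otimes\alpha)\tau$ is a defect at $x$ for all $y,\alpha>0$.
\end{lemma}
\begin{proof}
Write $\lambda=R\mu$ as in \eqref{eq:normal}, and set $b\coloneqq R^\T a$. Then $\tau=\langle\mu,b(x)\rangle$, so $b(x)\neq0$ and $b(x)/\|b(x)\|\in S_x(b)$. Hence $(y\otimes\alpha)\tau=\langle y\mu,\alpha b(x)\rangle$ is a defect.
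\end{proof}

\section{MV-algebras without defects}\label{s:none}
For a closed set $Y\subseteq[0,1]^d$, write $\nabla Y$ for the MV-algebra of restrictions to $Y$ of McNaughton functions. Up to isomorphism these are the semisimple $d$-generated MV-algebras \cite[Section 3.6]{CDM}. For $M=\nabla Y$ we have $X=Y$, and each tuple in $W$ is the restriction of a map that is affine, with rational coefficients, on each simplex of a rational triangulation of the cube. The finitely presented MV-algebras are the algebras $\nabla Y$ with $Y$ a rational polyhedron \cite[Theorem 6.3]{Mundici11}.

\begin{proposition}\label{p:none}
Suppose that each finitely generated subalgebra of $M$ embeds in a finitely presented MV-algebra. Then $M$ is semisimple and has no defects, so $\Upsilon M$ is semisimple. This applies to all locally finite, all finitely presented, and all free MV-algebras.
\end{proposition}
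\begin{proof}
The algebra $M$ is semisimple because its finitely generated subalgebras are. Let $a$, $\lambda$, and $x$ be as in (1) of Definition \ref{d:defect}. By Lemma \ref{l:patch} we may assume $\lambda\cdot a\geq0$ on $X$. The tuple $a$ comes from a finitely generated subalgebra $N$, which embeds in some $\nabla Y$ with $Y$ a rational polyhedron. Homomorphisms to $[0,1]$ extend from subalgebras, so $a$ has the same range on $X$, on $\Max N$, and on $Y$. Hence $\conv a(X)$ is a rational polytope. Being generic, $\lambda$ is strictly positive at each non-zero vertex. The cone generated by these vertices is closed and contains $S(a)$, so $\lambda$ is strictly positive on $S(a)$. Thus there is no $c$ as in (2) of Definition \ref{d:defect}.
\end{proof}

The absence of defects has an intrinsic meaning.

\begin{proposition}\label{p:product}
For a semisimple MV-algebra $M$, the following are equivalent.
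\begin{enumerate}
\item $M$ has no defects.
\item $\Upsilon(M\times N)$ is semisimple whenever $\Upsilon N$ is.
\item $\Upsilon(M\times[0,1])$ is semisimple.
\end{enumerate}
\end{proposition}
\begin{proof}
That (1) implies (2) is immediate from Theorem \ref{t:main}. The spectrum of $[0,1]$ is a single point, at which each tuple has at most one direction; so $0$ is not a defect. By Lemma \ref{l:point}, every non-zero element of $\ker\mul$ is one. Thus $\Upsilon[0,1]$ is semisimple, and (2) implies (3). Finally, if $\tau$ is a defect of $M$, then either $\tau=0$ or $-\tau$ is a defect of $[0,1]$. In both cases $M\times[0,1]$ has a cancelling family.
\end{proof}

\begin{remark}
Mart\'inez-Fern\'andez and Tradacete \cite{MT} have recently studied a parallel question for free products of vector lattices. They prove that an Archimedean vector lattice has an Archimedean free product with every Archimedean vector lattice exactly when its finitely generated sublattices are finitely presented. In our setting the corresponding hypothesis, that of Proposition \ref{p:none}, is not necessary for (2) in Proposition \ref{p:product}. By Lemma \ref{l:one} below, $\nabla Y$ has no defects when $Y$ is the middle-third Cantor set.
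\end{remark}

\section{The universal state of a hyperarchimedean MV-algebra}\label{s:hyper}
An MV-algebra is \emph{hyperarchimedean} if all its quotients are semisimple; see \cite[Section 6.3]{CDM}. Locally finite algebras and finite products of simple algebras are examples. In such an algebra,
\begin{equation}\label{eq:hyper}
\text{if $a\in W$ vanishes at $x$, then it vanishes near $x$.}
\end{equation}
Indeed, by (U) the ideal of elements of $M$ vanishing near $x$ lies in only one maximal ideal. The quotient by it is semisimple, so the two ideals coincide.

For $x\in X$ set $V_x\coloneqq\{a(x)\mid a\in W\}$, a $\Q$-subspace of $\R$. Consider the following condition.
\begin{itemize}
\item[(CD)] For all $k\geq1$, all distinct $x_1,\dots,x_k\in X$, and all reals $\alpha_1,\dots,\alpha_k>0$, the space
\[
H\coloneqq\Bigl\{v\in V_{x_1}\times\dots\times V_{x_k}\Bigm|\sum_j\alpha_jv_j=0\Bigr\}
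\]
has dimension less than $k$ over $\Q$.
\end{itemize}
For finite-dimensional spaces this reads $\dim\sum_j\alpha_jV_{x_j}\geq\sum_j\dim V_{x_j}-(k-1)$. It has the shape of the Cauchy--Davenport inequality, whose linear analogues go back to \cite{HLX}. It holds trivially when every $V_x$ is $\Q$.

\begin{theorem}\label{t:hyper}
Let $M$ be an MV-algebra.
\begin{enumerate}
\item $\Upsilon N$ is semisimple for every quotient $N$ of $M$ if, and only if, $M$ is hyperarchimedean and satisfies {\rm(CD)}.
\item If $M$ is a finite product of simple algebras, then $\Upsilon M$ is semisimple if, and only if, $M$ satisfies {\rm(CD)}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:cd}
Condition {\rm(CD)} fails if, and only if, there are $k\geq1$, distinct points $x_1,\dots,x_k$, reals $\alpha_j>0$, and non-zero $\rho_j\in(\R\otimes V_{x_j})\cap\ker\mul$ such that
\begin{equation}\label{eq:cd}
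\sum_j(1\otimes\alpha_j)\rho_j=0.
\end{equation}
\end{lemma}
\begin{proof}
Fix the $x_j$ and the $\alpha_j$. The tuples $(\rho_j)\in\prod_j\R\otimes V_{x_j}$ that satisfy \eqref{eq:cd} form the real vector space $\R\otimes H$. The map $\Phi\colon\R\otimes H\to\R^k$ given by $(\rho_j)\mapsto(\mul\rho_j)$ is $\R$-linear. Its image is the real span of $H$, which is orthogonal to $\alpha$. If $\dim_\Q H\geq k$, then $\Phi$ has a non-zero element in its kernel, and discarding the zero components gives the required relation.

Conversely, take a relation \eqref{eq:cd} with $k$ least, and suppose $\dim_\Q H<k$. Since $\Phi$ is not injective, its image has dimension at most $k-2$. So $H$ is orthogonal to some $\beta\in\R^k$ that is not a multiple of $\alpha$. Subtracting $\min_j(\beta_j/\alpha_j)\,\alpha$, we may assume that $\beta$ is non-negative and non-zero, and has a zero coordinate. As $(\rho_j)\in\R\otimes H$, we get $\sum_j(1\otimes\beta_j)\rho_j=0$. This is a shorter relation, a contradiction.
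\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyper}]
Let $M$ be hyperarchimedean. By \eqref{eq:hyper}, $S_x(a)$ is empty when $a(x)=0$. So every defect at $x$ has the form $(1\otimes\alpha)\rho$, with $\alpha>0$ and $0\neq\rho\in(\R\otimes V_x)\cap\ker\mul$. When $x$ is isolated, every such tensor is a defect by Lemma \ref{l:point}. By Lemma \ref{l:cd} and Theorem \ref{t:main}, then, (CD) implies that $\Upsilon M$ is semisimple, and the converse holds if $X$ is finite. This proves (2).

For (1), the stated property of the quotients forces $M$ to be hyperarchimedean, by \eqref{eq:necessary}. A quotient of a hyperarchimedean $M$ is hyperarchimedean, and its spectrum is a subspace of $X$ with the same spaces $V_x$. So (CD) passes to quotients, and is sufficient. If (CD) fails at $x_1,\dots,x_k$, it fails for the quotient $N$ obtained by restriction to $\{x_1,\dots,x_k\}$, and $\Upsilon N$ is not semisimple by (2).
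\end{proof}

For example, if $A$ and $B$ are subalgebras of $[0,1]$, then $\Upsilon(A\times B)$ is semisimple exactly when no irrational number is both a ratio of elements of $\Xi A$ and a ratio of elements of $\Xi B$. We also find that \cite[Theorem 6.1]{KM} does not extend to any larger class closed under quotients and finite products.

\begin{corollary}
An MV-algebra $M$ is locally finite if, and only if, $\Upsilon N$ is semisimple for every quotient $N$ of $M\times M$.
\end{corollary}
\begin{proof}
If $M$ is locally finite then so is each such $N$, and Proposition \ref{p:none} applies. Conversely, $M\times M$ is hyperarchimedean and satisfies (CD). Using the two copies of a point $x$ with $\alpha_1=\alpha_2=1$, we get $V_x=\Q$. By \eqref{eq:hyper} each element of $M$ is then locally constant, and so takes finitely many values, all rational. Finitely many such functions generate a finite algebra.
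\end{proof}

\section{The universal state of a $\sigma$-complete MV-algebra}\label{s:sigma}
An MV-algebra is \emph{$\sigma$-complete} if its countable subsets have suprema. Such algebras are semisimple \cite[Section 6.6]{CDM}.

\begin{theorem}\label{t:sigma}
Let $M$ be $\sigma$-complete. Then $\Upsilon M$ is semisimple if, and only if, $M$ is isomorphic to $L$ or to $L\times[0,1]$ for a locally finite, possibly trivial, MV-algebra $L$.
\end{theorem}

For $x\in X$, the subalgebra $\{b(x)\mid b\in M\}$ of $[0,1]$ is either dense, or equal to $\{0,\frac1r,\dots,1\}$ for an integer $r\geq1$. We say that $x$ is \emph{dense}, or \emph{of rank $r$}, accordingly.

\begin{lemma}\label{l:sigma}
If $M$ is $\sigma$-complete, $x$ is dense, and $0<\theta<1$, then some $b\in M$ satisfies $b\leq\theta$ on $X$ and $b(x)=\theta$.
\end{lemma}
\begin{proof}
Pick $c_n\in M$ with $\theta-\frac1n<c_n(x)<\theta$. Meet $c_n$ with an element that is $1$ at $x$ and $0$ on $\{c_n\geq\theta\}$, and take partial joins. This gives an increasing sequence $b_n\in M$ with $b_n<\theta$ on $X$ and $b_n(x)\to\theta$. Its supremum $b$ in $M$ is also its supremum in $G$. Translations preserve suprema, so $qb=\bigvee_nqb_n$ for each integer $q\geq1$. Hence $qb\leq p$ whenever $p/q>\theta$. Thus $b\leq\theta$, and $b(x)=\theta$.
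\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sigma}]
Sufficiency follows from Propositions \ref{p:none} and \ref{p:product}. Assume that $\Upsilon M$ is semisimple, and fix an irrational $\theta\in(0,1)$. At a dense point, Lemma \ref{l:point} applied to the function $\theta-b$ from Lemma \ref{l:sigma} shows that $-\delta(\theta)$ is a defect. So is $-\delta(1-\theta)=\delta(\theta)$. By Theorem \ref{t:main}, there is at most one dense point.

We claim that the ranks of the other points are bounded. If not, take distinct points $x_n$ whose ranks tend to infinity. Passing to a subsequence, we may assume that they have pairwise disjoint open neighbourhoods $U_n$. By (U) there are $b_n\in M$ vanishing off $U_n$ such that $b_n(x_n)$ tends to $\theta$ along even $n$, and to $1-\theta$ along odd $n$. Let $b\coloneqq\bigvee_nb_n$. If $g\in M$ is $0$ at $x_n$ and $1$ off $U_n$, then $b_n\vee g$ bounds the whole sequence. Hence $b(x_n)=b_n(x_n)$. By compactness $b$ attains the two irrational values $\theta$ and $1-\theta$, which gives two dense points. This proves the claim.

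So all values of elements of $M$ at non-dense points lie in one finite set of rationals. If there is no dense point, $M$ is locally finite. If $x$ is the dense point, Lemma \ref{l:sigma} shows that every number in $[0,1]$ is a value at $x$, and that $x$ is isolated, being the only point where a certain continuous function is irrational. By (U), $M\cong L\times[0,1]$, where $L$ consists of the restrictions to $X\setminus\{x\}$ and is locally finite.
\end{proof}

\section{The universal state of a one-generated MV-algebra}\label{s:one}
In view of \eqref{eq:necessary}, the one-generated algebras that concern us are the $\nabla Y$ with $Y\subseteq[0,1]$ closed. Finite products cost no extra effort, so in this section
\[
M=\nabla Y_1\times\dots\times\nabla Y_l,\qquad Y_i\subseteq[0,1]\text{ closed}.
\]
Then $X$ is the disjoint union of the $Y_i$. We write $t\in M$ for the coordinate function on $X$, and call $x$ \emph{irrational} if $t(x)$ is. A real number $y$ is \emph{inward at $x$} if $y\neq0$ and $y\,(t-t(x))\geq0$ near $x$. Inward numbers exist at $x\in Y_i$ exactly when $x$ is an endpoint of a component of $\R\setminus Y_i$.

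\begin{theorem}\label{t:one}
The algebra $\Upsilon M$ fails to be semisimple if, and only if, there are $k\geq1$, distinct irrational points $x_1,\dots,x_k\in X$, and rational $k\times k$ matrices $A$ and $B$, such that the polynomial
\[
F(z_1,\dots,z_k)\coloneqq\det\bigl(A+\diag(z_1,\dots,z_k)B\bigr)
\]
vanishes at $\theta\coloneqq(t(x_1),\dots,t(x_k))$, and $\partial_jF(\theta)$ is inward at $x_j$ for each $j$.
\end{theorem}

\begin{lemma}\label{l:one}
There are no defects at rational points. The defects at an irrational point $x$, with $t(x)=\theta$, are the tensors $(y\otimes\alpha)\delta(\theta)$ such that $y\alpha$ is inward at $x$.
\end{lemma}
\begin{proof}
On each side of a rational point, $a\in W^n$ is locally affine with rational coefficients. So each direction at that point is proportional to a non-zero rational vector, and is not orthogonal to a generic vector.

Near an irrational point $x$ we have $a=u+tv$ with $u,v\in\Q^n$. Suppose that $a$ and $\lambda$ give rise to a defect $\langle\lambda,c\rangle$. Then $u$ and $v$ are not both zero, so $a(x)\neq0$ and $c=\alpha(u+\theta v)$ with $\alpha>0$. Put $y\coloneqq\lambda\cdot v$. From $\lambda\cdot c=0$ we get $\lambda\cdot u=-y\theta$, and $y\neq0$ because $\lambda$ is generic. Thus $\lambda\cdot a=y(t-\theta)$ near $x$, the number $y$ is inward, and
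\[
\langle\lambda,c\rangle=-y\theta\otimes\alpha+y\otimes\alpha\theta=(y\otimes\alpha)\delta(\theta).
\]
Conversely, let $y\alpha$ be inward. Changing both signs if necessary, assume $\alpha>0$. Now apply Lemma \ref{l:point} with $\lambda=(y,-y\theta)$ and $a=(t,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
We begin with two identities. Let $A,B$ be rational $k\times n$ matrices, and set $\Theta\coloneqq\diag(\theta)$ and $C\coloneqq A+\Theta B$. If $C\lambda=0$ and $y=B\lambda$, then $A\lambda=-\Theta y$. So for all $\alpha\in\R^k$,
\begin{equation}\label{eq:key}
\sum_j(y_j\otimes\alpha_j)\delta(\theta_j)=\langle B\lambda,\Theta\alpha\rangle+\langle A\lambda,\alpha\rangle=\langle\lambda,C^\T\alpha\rangle.
\end{equation}
If moreover $n=k$ and the adjugate of $C$ is $\gamma\lambda\alpha^\T$ with $\gamma\in\R$, then Jacobi's formula gives
\begin{equation}\label{eq:jacobi}
\partial_jF(\theta)=\tr\bigl(\adj(C)E_{jj}B\bigr)=\gamma\,y_j\alpha_j,
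\end{equation}
where $E_{jj}$ is the $j$th diagonal matrix unit.

Suppose that points and matrices as in the statement exist. Then $C$ is singular and $\adj C\neq0$. Hence $\adj C=\lambda\alpha^\T$ with $C\lambda=0$ and $C^\T\alpha=0$. By \eqref{eq:jacobi}, \eqref{eq:key}, and Lemma \ref{l:one}, the tensors $(y_j\otimes\alpha_j)\delta(\theta_j)$ form a cancelling family.

Conversely, take a cancelling family $(y_j\otimes\alpha_j)\delta(\theta_j)$, $j=1,\dots,k$, with $k$ least. Let $\lambda\in\R^n$ be a $\Q$-basis of the span of the numbers $y_j$ and $\theta_jy_j$. Define rational $k\times n$ matrices by $B\lambda=y$ and $A\lambda=-\Theta y$. Then $C\lambda=0$, and $C^\T\alpha=0$ by \eqref{eq:key} since $\lambda$ is generic. The rows of $A$ and $B$ together span $\Q^n$, so $B$ is injective on $\ker C$.

If $\dim\ker C\geq2$, then $B(\ker C)$ contains a vector $y'$ that is not a multiple of $y$. Subtracting $\min_j(y'_j/y_j)\,y$, we may assume that all ratios $y'_j/y_j$ are non-negative, and that some but not all of them vanish. By \eqref{eq:key} the tensors $(y'_j\otimes\alpha_j)\delta(\theta_j)$ with $y_j'\neq0$ form a shorter cancelling family, which is impossible. So $\dim\ker C=1$. The same argument, applied to $\alpha$, shows that $\dim\ker C^\T=1$. Therefore $n=k$, $F(\theta)=0$, and $\adj C=\gamma\lambda\alpha^\T$ with $\gamma\neq0$. By \eqref{eq:jacobi} the derivatives of $F$ are inward if $\gamma>0$. If $\gamma<0$, replace $F$ by $-F$ by changing the sign of the first columns of $A$ and $B$.
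\end{proof}

To exploit algebraic numbers we use a multiple of the separability idempotent of a number field, written with positive entries.

\begin{lemma}\label{l:idempotent}
Let $K\subseteq\R$ be a number field of degree $r$. There are $y,\alpha\in\R^r_{>0}$ such that $\langle y,\alpha\rangle\,\delta(z)=0$ for all $z\in K$.
\end{lemma}
\begin{proof}
Write $K=\Q(\theta)$, and let $J$ be the companion matrix of the minimal polynomial of $\theta$. As $\theta$ is a simple eigenvalue, there are $y,\alpha\in\R^r$ with $Jy=\theta y$, $J^\T\alpha=\theta\alpha$, and $\alpha\cdot y>0$. Some invertible real matrix $Q$ sends $y$ to $(1,\dots,1)$, and $\alpha^\perp$ to $(1,\dots,1)^\perp$. Then $Qy$ and $(Q^\T)^{-1}\alpha$ have strictly positive coordinates. This is an open condition, so it holds for a rational $Q$ too. Replacing $J$ by $QJQ^{-1}$, we may assume $y,\alpha\in\R^r_{>0}$. Now
\[
(1\otimes\theta)\langle y,\alpha\rangle=\langle y,J^\T\alpha\rangle=\langle Jy,\alpha\rangle=(\theta\otimes1)\langle y,\alpha\rangle,
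\]
and the same follows with any rational polynomial in $\theta$ in place of $\theta$.
\end{proof}

\begin{corollary}\label{c:degree}
Let $\theta\in(0,1)$ be irrational, and let $k\geq1$. Then $\Upsilon\bigl((\nabla[0,\theta])^k\bigr)$ is semisimple if, and only if, $k<[\Q(\theta):\Q]$. In particular, it is semisimple for all $k$ precisely when $\theta$ is transcendental.
\end{corollary}
\begin{proof}
The only irrational points with inward numbers are the $k$ copies of $\theta$, and there the inward numbers are the negative ones. Suppose that semisimplicity fails, and take $F$ from Theorem \ref{t:one}. The rational polynomial $f(z)\coloneqq F(z,\dots,z)$ has degree at most $k$, with $f(\theta)=0$ and $f'(\theta)<0$. So $[\Q(\theta):\Q]\leq k$. Conversely, if $r\coloneqq[\Q(\theta):\Q]\leq k$, take $y,\alpha$ from Lemma \ref{l:idempotent}. The tensors $-(y_j\otimes\alpha_j)\delta(\theta)$, placed at $r$ copies of $\theta$, form a cancelling family.
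\end{proof}

\begin{example}
Let $0<\theta<\theta'<1$ be irrational. Then $\Upsilon\nabla[\theta,\theta']$ fails to be semisimple exactly when $\theta'=(p\theta+q)/(r\theta+s)$ for rationals with $ps-qr>0$. Indeed, only $k=2$ can occur in Theorem \ref{t:one}. The possible polynomials are $F(z,z')=z'(rz+s)-(pz+q)$, and at a zero of $F$ the product of its two partial derivatives is $qr-ps$. Thus, for transcendental $\theta<\frac12$, semisimplicity holds for $[\theta,1-\theta]$ and fails for $[\theta,\theta+\frac12]$.
\end{example}

\section{The universal state of a convex polytope}\label{s:polytope}
\begin{theorem}\label{t:polytope}
Let $P\subseteq[0,1]^d$ be a convex polytope.
\begin{enumerate}
\item Suppose that $\dim P\geq2$ and that the vertices of $P$ have algebraic coordinates. Then $\Upsilon\nabla P$ is semisimple if, and only if, $P$ is rational.
\item Suppose that $\dim P=d$ and that the coordinates of the vertices, taken all together, are algebraically independent over $\Q$. Then $\Upsilon\nabla P$ is semisimple.
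\end{enumerate}
\end{theorem}
\begin{proof}
(1) Rational polytopes are covered by Proposition \ref{p:none}. Suppose that $P$ has an irrational vertex, and let $K\subseteq\R$ be a number field, of degree $r$, containing the coordinates of all vertices. At least two non-collinear edges meet at that vertex. So one of them, say $E$, spans a line $L$ that cannot be defined by rational equations.

Let $Z$ be the space of real affine functions vanishing on $L$. Its rational members span a proper subspace $Z_0$, and its members with coefficients in $K$ are dense. Those members that are positive at all vertices outside $E$ form a non-empty open subset. So we can pick $w\in Z\setminus Z_0$ with coefficients in $K$ and $w\geq0$ on $P$. Write $w=\lambda\cdot a$, where $a(x)\coloneqq(1,x)$ and $\lambda\in K^{d+1}$, and set $\tau(x)\coloneqq\langle\lambda,a(x)\rangle$. With $\lambda=R\mu$ as in \eqref{eq:normal}, we have $\tau(x)=\langle\mu,R^\T a(x)\rangle$. The affine map $R^\T a$ does not vanish identically on $L$, because $w\notin Z_0$. So $\tau$ vanishes at no more than one point of $L$.

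Choose $x_0\in K^d$ in the relative interior of $E$. Since $w(x_0)=0$, we have $\tau(x_0)=\sum_i(\lambda_i\otimes1)\delta(a_i(x_0))$. Hence $\langle y,\alpha\rangle\tau(x_0)=0$ for $y,\alpha$ as in Lemma \ref{l:idempotent}. Choose $2r$ distinct points $x_j^\pm\in E$, $j=1,\dots,r$, with $x_j^++x_j^-=2x_0$ and $\tau(x_j^\pm)\neq0$. By Lemma \ref{l:point}, $(y_j\otimes\alpha_j)\tau(x_j^\pm)$ is a defect at $x_j^\pm$. These defects add up to $2\langle y,\alpha\rangle\tau(x_0)=0$, and Theorem \ref{t:main} applies.

(2) Fix an interior point $p$ of $P$. By algebraic independence there is a derivation $D\colon\R\to\R$ which, acting on coordinates, satisfies $Dv=p-v$ for every vertex $v$. Write $x\in P$ as a convex combination $\sum_j\beta_jv_j$ of some vertices, with all $\beta_j>0$. Then $\sum_jD\beta_j=0$, and
\[
x+\epsilon Dx=\epsilon p+\sum_j\bigl((1-\epsilon)\beta_j+\epsilon D\beta_j\bigr)v_j.
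\]
So $x+\epsilon Dx$ is interior to $P$ for all small $\epsilon>0$.

We verify (3) in Proposition \ref{p:criterion}. Let $\lambda$ be generic with $\lambda\cdot a\geq0$ on $P$. We claim that
\begin{equation}\label{eq:derivative}
D\lambda\cdot a(x)<0\quad\text{whenever $x\in P$, $a(x)\neq0$, and $\lambda\cdot a(x)=0$.}
\end{equation}
The point $x$ lies in the relative interior of a rational simplex $\Delta$ on which $a$ is given by $z\mapsto Az+u$, with $A$ and $u$ rational. Applying $D$ to the rational equations of the affine hull of $\Delta$ shows that $Dx$ is parallel to $\Delta$. So, for small $\epsilon>0$, the point $x'\coloneqq x+\epsilon Dx$ lies both in the relative interior of $\Delta$ and in the interior of $P$.

The affine function $z\mapsto\lambda\cdot(Az+u)$ on $\Delta$ is therefore non-negative around $x'$. It is not identically zero: otherwise, $\lambda$ being generic, $Az+u$ would vanish at the vertices of $\Delta$ and hence at $x$. So it is positive at $x'$, which means $\lambda\cdot ADx>0$. Applying $D$ to $\lambda\cdot(Ax+u)=0$ yields $D\lambda\cdot a(x)=-\lambda\cdot ADx$, and \eqref{eq:derivative} follows.

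Now $\conv a(P)$ is a polytope whose vertices are values of $a$. By \eqref{eq:derivative}, for small $\eta>0$ the vector $\lambda-\eta D\lambda$ is strictly positive at each non-zero vertex. It is then strictly positive on $S(a)$, and $0\notin\conv S(a)$.
\end{proof}

\section{Further research}
Theorem \ref{t:main} applies to every MV-algebra, but deciding whether given defects cancel is an arithmetic problem, and we have solved it only for the classes above. Theorem \ref{t:polytope} leaves out the polytopes whose vertices have coordinates that are neither all algebraic nor algebraically independent. Its proof suggests a role for derivations of $\R$, which act on defects through the module of differentials $\ker\mul/(\ker\mul)^2$. We do not know whether there is a finite criterion for all polyhedra in the style of Theorem \ref{t:one}. Nor do we know which semialgebraic sets $Y$ have $\Upsilon\nabla Y$ semisimple.

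\end{document}
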